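\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\begin{document}

\title[Elementary estimates for convex functions in CC-spaces]
{\bf An elementary proof of the regularity estimates for convex functions
in Carnot-Carath\'eodory spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the estimates of Magnani and Scienza
for functions that are convex along H\"ormander vector fields. One-dimensional
convexity yields a Harnack inequality, and the doubling property turns it into
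the integral estimates. Neither subelliptic equations nor ball-box theorems are used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns interior estimates for convex functions in the geometry
generated by a family $\cX=\{X_1,\ldots,X_m\}$ of smooth H\"ormander vector
fields on $\R^n$. Following Bardi and Dragoni \cite{BD}, a function
$u:\Omega\to\R$ on an open set is called {\em $\cX$-convex} if it is convex
along each integral curve in $\Omega$ of each linear combination of
$X_1,\ldots,X_m$ with constant coefficients. We write $d$ for the
Carnot-Carath\'eodory distance and $B_{x,r}$ for its open balls, see
Section~\ref{Sect:Notions}.

The size and the slope of a Euclidean convex function on a ball are controlled
by the mean of its absolute value on the doubled ball. In Carnot groups, such
estimates were obtained in \cite{DGN}, \cite{LMS}, \cite{JLMS}. That a local
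upper bound suffices for Lipschitz continuity was shown in \cite{Mag},
\cite{Ric} for Carnot groups and in \cite{Tan} for a notion of convexity on
regular sub-Riemannian manifolds. For general vector fields, Trudinger
\cite{Tru} proved integral estimates for limits of smooth $k$-convex functions,
and \cite{BD} contains Lipschitz estimates for bounded upper semicontinuous
$\cX$-convex functions. The scale invariant estimates for all H\"ormander
families are due to Magnani and Scienza, \cite[Theorem~1.1]{MS}.

\begin{The}\label{Thm:main}
Let $\cX$ be a family of smooth H\"ormander vector fields on $\R^n$ and let $K$
be a compact subset of an open set $\Omega\subset\R^n$. There are constants
$C,R>0$, depending only on $K$, $\Omega$ and $\cX$, with the following property.
If $u:\Omega\to\R$ is $\cX$-convex and locally bounded from above, $x\in K$ and
$0<r<R$, then
\begin{align}
\sup_{B_{x,r}}|u|&\leq C\fint_{B_{x,2r}}|u|\,,\label{supest}\\
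|u(y)-u(z)|&\leq C\,\frac{d(y,z)}{r}\fint_{B_{x,2r}}|u|
\qquad\text{for all }y,z\in B_{x,r}\,.\label{lipest}
\end{align}
\end{The}

No measurability of $u$ is assumed. The proof in \cite{MS}, which is the only
one we know of, bounds $u$ from below and from above by different methods. The
lower bound and the Lipschitz continuity rest on Morbidelli's quantitative
description of balls by almost exponential maps, \cite{Mor}. For the upper
bound, $u$ is shown to be a weak subsolution of a locally constructed
sub-Laplacian. Then Moser's iteration is applied, and this requires the volume
estimates of Nagel, Stein and Wainger \cite{NSW} and Jerison's Poincar\'e
inequality \cite{Jer}.

Our purpose is to prove Theorem~\ref{Thm:main} by two elementary steps, each of
which treats the upper and the lower bound together. First, if $u<M$ on a ball,
then $M-u$ is positive and concave along the integral curves above. Its
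logarithmic derivative is therefore at most the reciprocal of the distance to
the boundary. Integrating along a polygonal path, with any number of sides, we
get a Harnack inequality. It gives at once the continuity of $u$ and the bound
\begin{equation}\label{introlip}
|u(y)-u(x)|\leq \frac{2\,d(x,y)}{r}\,\sup_{B_{x,r}}|u|
\qquad\text{for }y\in B_{x,r}\,.
\end{equation}
Second, we consider a point where $|u|$, multiplied by a power of the distance
to the boundary, is largest. By \eqref{introlip}, $|u|$ keeps half of its value
on a ball of controlled radius around this point. Integration over that ball
gives \eqref{supest}, and \eqref{lipest} follows.

Only two geometric facts are needed: points can be joined by almost shortest
polygonal paths, and Lebesgue measure is locally doubling. Both are classical.
We include short proofs of them, so that the whole argument depends only on
basic ODE theory and the Baker-Campbell-Hausdorff formula.

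These ideas have precedents. The logarithmic gradient bound is familiar for
$\infty$-harmonic functions, \cite{LM}. Harnack-type inequalities for convex
functions on Heisenberg groups were obtained by chaining horizontal segments
in \cite[Section~5]{GM} and \cite[Section~6]{BCK}. The second step is a metric
version of the principle of Pavlovi\'c \cite{Pav}, by which a Euclidean gradient
bound like \eqref{introlip} forces a sub-mean value inequality. That principle
extends the lemma of Hardy-Littlewood and Fefferman-Stein on harmonic functions,
see \cite{FS}. Our contribution is to show that these devices suffice for
Theorem~\ref{Thm:main}.

The paper is arranged as follows. Section~\ref{Sect:Notions} fixes the notation
and treats polygonal paths. Section~\ref{Sect:Doubling} proves the doubling
property; a reader who takes it from \cite{NSW} needs only the statement of
Theorem~\ref{Thm:doubling}. The two steps above are carried out in
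Sections~\ref{Sect:Harnack} and~\ref{Sect:Integral}.

\section{Basic notions and polygonal paths}\label{Sect:Notions}

For $I=(j_1,\ldots,j_k)\in\{1,\ldots,m\}^k$ we put $|I|=k$ and
$X_{[I]}=[X_{j_1},[\ldots,[X_{j_{k-1}},X_{j_k}]\ldots]]$. Our standing
assumption is the {\em H\"ormander condition}: the vectors $X_{[I]}(x)$ span
$\R^n$ at every point $x$. For $a\in\R^m$ we set $X_a=\sum_j a_jX_j$ and
$\|a\|=\max_j|a_j|$, and we denote by $\Phi_a$ the time one flow of $X_a$,
where it is defined. The Lebesgue measure of $E$ is $|E|$, and $\fint_E$ is the
mean over $E$.

\begin{Def}[CC-distance]
An absolutely continuous curve $\gamma:[0,T]\to\R^n$ is {\em admissible} if
$\dot\gamma(t)=X_{\alpha(t)}(\gamma(t))$ a.e.\ for a measurable {\em control}
$\alpha$ with $\|\alpha(t)\|\leq1$. The distance $d(x,y)$ is the infimum of the
durations $T$ of admissible curves from $x$ to $y$, and
$B_{x,r}=\{y:d(x,y)<r\}$.
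\end{Def}

\begin{Def}[Words and polygonal paths]
A {\em word} is a finite sequence $w=(a^1,\ldots,a^k)$ in $\R^m$. Its length is
$\ell(w)=\sum_i\|a^i\|$. Its {\em polygonal path} from $x$ is the admissible
curve on $[0,\ell(w)]$ that follows $X_{a^i}/\|a^i\|$ for the time $\|a^i\|$,
for $i=1,\ldots,k$ in turn, skipping zero letters. When this path exists, it
ends at
\[
\Phi_w(x)=\Phi_{a^k}\circ\cdots\circ\Phi_{a^1}(x)\,.
\]
We write $ww'$ for concatenation, $rw=(ra^1,\ldots,ra^k)$ and
$\overline w=(-a^k,\ldots,-a^1)$. Thus $\Phi_{ww'}=\Phi_{w'}\circ\Phi_w$ and
$\Phi_{\overline w}=\Phi_w^{-1}$.
\end{Def}

\begin{Rem}\label{Rem:speed}
Admissible curves have bounded Euclidean speed on bounded sets. Hence, given a
neighbourhood $U$ of a compact set $K$, there is $r>0$ such that for all
$x\in K$ we have $B_{x,r}\subset U$ and $\Phi_w(x)$ is defined whenever
$\ell(w)<r$.
\end{Rem}

The next lemma is a form of the Chow-Rashevskii theorem. The first half of the
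proof is Krener's argument, \cite{Kre}.

\begin{Lem}\label{Lem:polygon}
Every ball $B_{x,r}$ is open and equals $P_{x,r}=\{\Phi_w(x):\ell(w)<r\}$.
\end{Lem}

\begin{proof}
We first show that $P_{x,r}$ is a neighbourhood of $x$. Let $e_1,\ldots,e_m$ be
the standard basis of $\R^m$ and consider all the maps
\[
F(t_1,\ldots,t_k)=\Phi_{(t_1e_{j_1},\ldots,t_ke_{j_k})}(x)\,,
\qquad k\geq0\,,\quad |t_1|+\cdots+|t_k|<r/2\,,
\]
each on the open set where it is defined. Choose one that is an immersion at
some point $t^*$, with $k\leq n$ as large as possible. It maps a neighbourhood
of $t^*$ diffeomorphically onto a $k$-dimensional submanifold
$\Sigma\subset P_{x,r/2}$. Each $X_j$ is tangent to $\Sigma$, since otherwise
$(t,t_{k+1})\mapsto\Phi_{t_{k+1}e_j}(F(t))$ would be an immersion at some point
$(t,0)$. So all commutators are tangent to $\Sigma$, whence $k=n$ and $\Sigma$
is open. Write $F(t^*)=\Phi_w(x)$ with $\ell(w)<r/2$. The local diffeomorphism
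$\Phi_{\overline w}$ maps a neighbourhood of $F(t^*)$ in $\Sigma$ onto a
neighbourhood of $x$ contained in $P_{x,r}$.

Clearly $P_{x,r}\subset B_{x,r}$. Thus every ball is a neighbourhood of its
centre, and it is open by the triangle inequality. Conversely, let an
admissible curve of duration $T<r$ join $x$ to $y$. Approximate its control in
$L^1$ by step functions of norm at most one. By Gronwall's lemma, the
corresponding curves from $x$ eventually exist on $[0,T]$ and their endpoints
tend to $y$. These endpoints have the form $\Phi_w(x)$ with $\ell(w)\leq T$.
One of them lies in the neighbourhood $P_{y,r-T}$ of $y$, so that
$\Phi_w(x)=\Phi_{w'}(y)$ with $\ell(w')<r-T$. Hence
$y=\Phi_{w\overline{w'}}(x)\in P_{x,r}$.
\end{proof}

Since $\R^n$ is connected, the lemma shows that $d$ is finite. Together with
Remark~\ref{Rem:speed}, it shows that $d$ induces the Euclidean topology.

\section{The doubling property of metric balls}\label{Sect:Doubling}

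The following theorem is due to Nagel, Stein and Wainger, see Theorems~1 and~4
of \cite{NSW}. Nothing else from this section is used later.

\begin{The}\label{Thm:doubling}
For every compact $K\subset\R^n$ there are $Q,r_0>0$ such that
$|B_{x,2r}|\leq2^Q|B_{x,r}|$ for $x\in K$ and $0<r\leq r_0$. Consequently,
\begin{equation}\label{doubling}
|B_{x,t}|\leq(2t/r)^Q\,|B_{x,r}|\qquad\text{for }x\in K\text{ and }0<r\leq t\leq r_0\,.
\end{equation}
\end{The}

We prove it without computing any volume, by covering $B_{x,2r}$ with a bounded
number of images of $B_{x,r}$ under flows. The covering comes from the free
nilpotent group. The comparison with this group goes back to Rothschild and
Stein \cite{RS}, and \eqref{taylor} below is the expansion of Chen and Fliess,
\cite{Chen}, \cite{Fli}. For the related transfer of doubling from a group to
its quotients, see \cite{Gui} and \cite{EGS}.

\begin{proof}
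Let $K_1$ and $K_2$ be the closed Euclidean neighbourhoods of $K$ of radii $1$
and $2$. Fix $s$ such that the $X_{[I]}$ with $|I|\leq s$ span $\R^n$ at every
point of $K_2$. All constants and smallness conditions below depend only on $K$
and $\cX$.

Let $\cA$ be the algebra of real polynomials in noncommuting variables
$E_1,\ldots,E_m$, modulo the monomials of degree greater than $s$. Define $E_a$
and $E_{[I]}$ in the same way as $X_a$ and $X_{[I]}$, and let $\fg$ be the span
of the $E_{[I]}$. By the Baker-Campbell-Hausdorff formula, $\G=\exp\fg$ is a
Lie group with Lie algebra $\fg$. It is closed in $\cA$ and diffeomorphic to
$\fg$. The left invariant fields $g\mapsto gE_j$ satisfy the H\"ormander
condition on $\G$. For these fields, the polygonal path of
$w=(a^1,\ldots,a^k)$ from $1$ ends at
\[
S(w)=\exp(E_{a^1})\cdots\exp(E_{a^k})\,.
\]
By Lemma~\ref{Lem:polygon}, the sets $V_r=\{S(w):\ell(w)<r\}$ are open in $\G$
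and exhaust it. The automorphism $\delta_r$ of $\cA$ given by
$E_j\mapsto rE_j$ satisfies $\delta_rS(w)=S(rw)$.

\smallskip
{\em Step 1: Taylor expansion.} For $P\in\cA$ define $P[x]\in\R^n$, linearly in
$P$, by
\[
(E_{j_1}\cdots E_{j_k})[x]=(X_{j_1}\cdots X_{j_k}\id)(x)\,,\qquad0\leq k\leq s\,.
\]
In particular $1[x]=x$, and $E_{[I]}[x]=X_{[I]}(x)$ for $|I|\leq s$. We claim that
\begin{equation}\label{taylor}
\big|\Phi_w(x)-S(w)[x]\big|\leq C\,\ell(w)^{s+1}
\qquad\text{for $x\in K_2$ and small $\ell(w)$.}
\end{equation}
Let $\gamma$ be the polygonal path of $w$ from $x$, with control $\alpha$.
Starting with $f=\id$, apply $s+1$ times the identity
$f(\gamma(t))=f(x)+\int_0^t(X_{\alpha(\tau)}f)(\gamma(\tau))\,d\tau$. Up to a
remainder bounded by $C\ell(w)^{s+1}$, this expresses $\Phi_w(x)$ as the sum of
the vectors $(X_{j_1}\cdots X_{j_k}\id)(x)$, $k\leq s$, with coefficients
\[
\int_{0<t_1<\cdots<t_k<\ell(w)}\alpha_{j_1}(t_1)\cdots\alpha_{j_k}(t_k)\,dt_1\cdots dt_k\,.
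\]
The same iteration for $\dot g=gE_{\alpha(t)}$, $g(0)=1$, shows that these are
the coefficients of $S(w)$. This proves \eqref{taylor}, and also that each
$V_r$ is bounded in $\cA$.

\smallskip
{\em Step 2: a H\"older estimate.} We claim that
\begin{equation}\label{holder}
d(x,y)\leq C\,|x-y|^{1/s}\qquad\text{for $y\in K_1$ and small $|x-y|$.}
\end{equation}
Put $h=|x-y|>0$. Write $y-x=\sum_{|I|\leq s}c_IX_{[I]}(x)$ with $|c_I|\leq Ch$,
and set $\xi=\sum c_IE_{[I]}$. If $t=Lh^{1/s}\leq1$, then
$\delta_{1/t}\xi=\sum c_It^{-|I|}E_{[I]}$ has size at most $CL^{-s}$. So we can
fix a large constant $L$ such that $\exp(\delta_{1/t}\xi)\in V_1$. This means
that $\exp\xi=S(w)$ for a word with $\ell(w)<t$. Since
$(\exp\xi)[x]=y+O(h^2)$, by \eqref{taylor} the point $x'=\Phi_w(x)$ satisfies
\[
d(x,x')\leq Lh^{1/s}\qquad\text{and}\qquad|x'-y|\leq Ch^{1+1/s}\leq h/2
\]
for small $h$. Repeating the construction from $x'$, we get points converging
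to $y$. Hence $d(x,y)\leq L\sum_{i\geq0}(2^{-i}h)^{1/s}$, which is \eqref{holder}.

\smallskip
{\em Step 3: covering.} The closure of $V_2$ in $\G$ is compact, so it is
covered by finitely many translates $V_{1/2}\,S(w_1),\ldots,V_{1/2}\,S(w_N)$.
Let $x\in K$, let $r$ be small and let $y\in B_{x,2r}$. By
Lemma~\ref{Lem:polygon}, $y=\Phi_w(x)$ with $\ell(w)<2r$. Applying $\delta_r$
to the covering, we find an index $i$ and a word $w'$ with $\ell(w')<r/2$ and
$S(w)=S(w')S(rw_i)$. The words $w'$ and $w''=w\,\overline{rw_i}$ have length at
most $Cr$, and $S(w')=S(w'')$. By \eqref{taylor} and \eqref{holder},
\[
d\big(\Phi_{w'}(x),\Phi_{w''}(x)\big)\leq C\,r^{(s+1)/s}<r/2\,.
\]
Therefore $\Phi_{rw_i}^{-1}(y)=\Phi_{w''}(x)\in B_{x,r}$, and we have shown that
\[
B_{x,2r}\subset\bigcup_{i=1}^N\Phi_{rw_i}(B_{x,r})\,.
\]
For small $r$ we have $B_{x,r}\subset K_1$, and the Jacobians of the $N$ maps
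$\Phi_{rw_i}$ are at most $2$ on $K_1$, since these maps tend to the identity
in $C^1$ as $r\to0$. Thus $|B_{x,2r}|\leq2N|B_{x,r}|$. Iteration gives
\eqref{doubling}, with $2^Q=2N$.
\end{proof}

\section{Boundedness from above implies a Harnack inequality}\label{Sect:Harnack}

Convexity is used only in the next theorem.

\begin{The}\label{Thm:Harnack}
Let $u:\Omega\to\R$ be $\cX$-convex, and suppose that $u\leq M$ on a ball
$B_{x,r}$ compactly contained in $\Omega$. Then $v=M-u$ satisfies
\begin{equation}\label{harnack}
\theta\,v(x)\leq v(y)\leq\theta^{-1}v(x)\,,\qquad\text{where}\quad\theta=1-\frac{d(x,y)}{r}\,,
\end{equation}
for every $y\in B_{x,r}$.
\end{The}

\begin{proof}
We may assume $v>0$, replacing $M$ by $M+\ep$ and letting $\ep\to0$ at the end.
Let $\gamma:[0,T]\to\R^n$ be a polygonal path from $x$ to $y$ with $T<r$. Fix
$t\in[0,T]$, and prolong a side of $\gamma$ through $\gamma(t)$ to a maximal
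integral curve $\sigma$ of the same field, with $\sigma(0)=\gamma(t)$. Since
$d(x,\sigma(\tau))\leq t+|\tau|$, for $|\tau|<r-t$ this curve cannot leave the
bounded set $B_{x,r}$, and so it is defined for all such $\tau$. The function
$v\circ\sigma$ is positive and concave on this interval.

It follows that $f=v\circ\gamma$ is positive and Lipschitz on each of the
finitely many sides, hence on $[0,T]$. Moreover, a concave function lies below
its tangent lines. So for a.e.\ $t$ we have $f(t)+\tau f'(t)>0$ whenever
$|\tau|<r-t$, that is, $|f'(t)|\leq f(t)/(r-t)$. Integrating,
\[
\Big|\log\frac{v(y)}{v(x)}\Big|\leq\int_0^T\frac{dt}{r-t}=\log\frac{r}{r-T}\,.
\]
By Lemma~\ref{Lem:polygon}, $T$ can be taken arbitrarily close to $d(x,y)$.
\end{proof}

\begin{Cor}\label{Cor:lip}
Let $u:\Omega\to\R$ be $\cX$-convex and locally bounded from above. Then $u$ is
continuous, and \eqref{introlip} holds on every ball $B_{x,r}$ compactly
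contained in $\Omega$.
\end{Cor}

\begin{proof}
Continuity at $x$ follows from \eqref{harnack} on a small ball, since
$\theta\to1$ as $y\to x$. Hence $M=\sup_{B_{x,r}}|u|$ is finite, and
$0\leq v\leq2M$ on $B_{x,r}$. Now \eqref{harnack} gives
$|v(y)-v(x)|\leq(1-\theta)\max\{v(x),v(y)\}\leq2M\,d(x,y)/r$.
\end{proof}

\section{Integral estimates for $\cX$-convex functions}\label{Sect:Integral}

Let $K\subset\Omega$ be compact, and fix a compact neighbourhood
$K'\subset\Omega$ of $K$. Let $Q$ and $r_0$ be given by
Theorem~\ref{Thm:doubling} for $K'$. By Remark~\ref{Rem:speed}, we can choose
$0<R\leq r_0/4$ such that $B_{x,2R}\subset K'$ for all $x\in K$. We allow any
exponent $p>0$ in the next theorem, as the proof is the same.

\begin{The}\label{Thm:weighted}
Let $u:\Omega\to\R$ be $\cX$-convex and locally bounded from above, and let
$p>0$. For $x\in K$, $0<\rho\leq2R$ and $y\in B_{x,\rho}$ we have
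\begin{equation}\label{weighted}
\Big(1-\frac{d(x,y)}{\rho}\Big)^Q|u(y)|^p\leq C_p\fint_{B_{x,\rho}}|u|^p\,,
\end{equation}
where $C_p$ depends only on $p$ and $Q$.
\end{The}

\begin{proof}
Put $B=B_{x,\rho}$ and denote the left-hand side of \eqref{weighted} by
$\psi(y)$. By Corollary~\ref{Cor:lip}, $\psi$ is continuous on the compact set
$\overline B\subset K'$. It vanishes on $\partial B$, so it attains its maximum
at some $z\in B$. Let $\tau=(\rho-d(x,z))/2$, so that
$\psi(z)=(2\tau/\rho)^Q|u(z)|^p$.

On $B_{z,\tau}$ we have $\rho-d(x,\cdot)>\tau$. Thus $B_{z,\tau}\subset B$, and
the inequality $\psi\leq\psi(z)$ gives $|u|\leq2^{Q/p}|u(z)|$ on $B_{z,\tau}$.
Applying Corollary~\ref{Cor:lip} to this ball, we get
\[
|u|\geq\tfrac12\,|u(z)|\quad\text{on }B_{z,\ep\tau}\,,\qquad\text{where}\quad\ep=2^{-2-Q/p}\,.
\]
Since $B\subset B_{z,2\rho}$, the doubling estimate \eqref{doubling} yields
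\[
\fint_B|u|^p\geq\frac{|B_{z,\ep\tau}|}{|B_{z,2\rho}|}\,\frac{|u(z)|^p}{2^p}
\geq\Big(\frac{\ep\tau}{4\rho}\Big)^Q\,\frac{|u(z)|^p}{2^p}
=2^{-p}\Big(\frac\ep8\Big)^Q\,\psi(z)\,.
\]
This is \eqref{weighted} with $C_p=2^p(8/\ep)^Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
Let $x\in K$ and $0<r<R$. Theorem~\ref{Thm:weighted} with $p=1$ and $\rho=2r$ gives
\[
A:=\sup_{B_{x,3r/2}}|u|\leq4^QC_1\fint_{B_{x,2r}}|u|\,,
\]
which contains \eqref{supest}. Now let $y,z\in B_{x,r}$. If $d(y,z)<r/2$, then
Corollary~\ref{Cor:lip} on the ball $B_{y,r/2}\subset B_{x,3r/2}$ gives
$|u(y)-u(z)|\leq4A\,d(y,z)/r$. If $d(y,z)\geq r/2$, the same bound follows from
$|u(y)-u(z)|\leq2A$. Hence both estimates hold with $C=4^{Q+1}C_1$.
\end{proof}

\begin{Rem}
Taking $\rho=\lambda r\leq2R$ with $\lambda>1$ in \eqref{weighted}, we obtain
\[
\sup_{B_{x,r}}|u|^p\leq C_p\Big(\frac{\lambda}{\lambda-1}\Big)^Q\fint_{B_{x,\lambda r}}|u|^p
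\qquad\text{for every }p>0\,.
\]
This also contains the one-sided $L^p$ estimate and the estimate for an
arbitrary ratio of radii in Sections~5 and~6 of \cite{MS}.
\end{Rem}

\end{document}
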